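\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Can}{{\mathfrak C}}
\newcommand{\lpG}{{\it lp}G_{2,1}}
\newcommand{\lepM}{{\it lep}M_{2,1}}
\newcommand{\lep}{{\it lep}}
\newcommand{\Proof}{\noindent{\bf Proof.} }
\newcommand{\eop}{\ \ \ $\Box$\medskip}

\title{Computational asymmetry and distortion: \\ the exponents $1$ and $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Birget proved that the computational asymmetry function $\alpha$ of boolean
permutations and a Schreier graph distortion $\Delta$ in the Thompson group
$G_{2,1}$ satisfy $\Delta^{1/4} \lesssim \alpha \lesssim \Delta^2$. We improve
this to $\Delta \lesssim \alpha \lesssim \Delta^{3/2} \log^2 \Delta$, and we
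remove the logarithms when $\Delta(n) \geq n^{2+\varepsilon}$. The new bounds
hold relative to every oracle. Among such bounds both exponents are optimal,
at every growth rate $n^d$ with $d>1$; for $d>2$ both bounds are optimal up to
a constant factor. We also answer a question of Birget, by showing that the
distortion of the monoid of circuits in the Thompson monoid $M_{2,1}$ is at
least quadratic.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

It is not known how much harder it can be to invert a boolean permutation than
to evaluate it. Birget \cite{Bi} measured this gap by a function $\alpha$, and
showed that $\alpha$ is determined, up to a polynomial, by a distortion function
$\Delta$ of a Thompson group. Here we study how closely the two functions
agree. We write $f_1 \lesssim f_2$ if there is a constant $c$ such that
$f_1(n) \leq c \, f_2(cn)$ for all large $n$. Logarithms are in base 2.

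\smallskip

\noindent (1) \ We prove (Theorem \ref{main}) that
\[ \Delta \ \lesssim \ \alpha \ \lesssim \ \Delta^{3/2} \log^2 \Delta
 \qquad {\rm and} \qquad
 \alpha \ \lesssim \ \Delta^{3/2} + n^3 \log^{24} n . \]
The exponents in \cite{Bi} are $1/4$ and $2$, in place of $1$ and $3/2$.

\smallskip

\noindent (2) \ One would like to know whether $\alpha \lesssim \Delta$, which
would make the two functions linearly equivalent. We do not decide this.
But the bounds in (1) survive the addition of arbitrary oracle gates, and we
construct oracles for which the exponents $1$ and $3/2$ are attained (Theorem
\ref{optimal}). So linear equivalence is false relative to some oracles, and no
relativizing proof can improve either exponent.

\bigskip

\noindent {\bf Overview:} \\
Subsections {\bf 1.1 - 1.4} contain the definitions and discuss earlier work.
Section {\bf 2} translates words over the generators into programs that act on
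a tape. Section {\bf 3} turns circuits into group words of linear length, and
gives a short word that searches a large table. In Section {\bf 4} tape programs
are simulated by circuits; this is where the exponent $3/2$ arises. The main
theorem is deduced in Section {\bf 5}, and the oracles are constructed in Section
{\bf 6}. Section {\bf 7} answers a question from \cite{Bi}, and gives a variant
of $\Delta$ that is linearly equivalent to $\alpha$.

\subsection{Circuits and computational asymmetry}

As in \cite{Bi}, circuits are acyclic and use the gates {\sf and}, {\sf or},
{\sf not}, {\sf fork}, and the transpositions $\tau_{i,j}$ of any two wires.
The size of a circuit counts its gates and its input and output ports, and $C(f)$
is the least size of a circuit for $f$. Creating a constant, discarding a wire, or
bringing a wire to a gate takes $O(1)$ gates, and we do these things without
comment.

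\begin{defn} \
The {\em computational asymmetry function} is
\[ \alpha(n) \ = \ \max\{ C(f^{-1}) : \ f \mbox{ is a permutation of some }
 \{0,1\}^m, \ C(f) \leq n \}. \]
\end{defn}
Identity maps show that $\alpha(n) \geq n-1$ for $n \geq 2$.

\subsection{Thompson groups and distortion}

Let $\Can$ be the set of infinite bitstrings $\xi = \xi_1 \xi_2 \ldots$ .
The Thompson monoid $M_{2,1}$ consists of the partial maps of $\Can$ given by
finitely many rules $p \, \xi \mapsto q \, \xi$, where the strings $p$ form a
prefix code. Its group of units is the Thompson group $G_{2,1}$; both are finitely
generated. A function $f: \{0,1\}^m \to \{0,1\}^{m'}$ acts on $\Can$ by
$x \, \xi \mapsto f(x) \, \xi$. These maps form the submonoid $\lepM$, and those
for which $f$ is a permutation form the group $\lpG$.

Let $\tau = \{\tau_{i,j} : 1 \leq i<j\}$. We fix a finite symmetric generating set
$\Gamma_G$ of $G_{2,1}$, and a finite set $\Gamma_{\lep}$ such that
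$\Gamma_{\lep} \cup \tau$ generates $\lepM$ (see \cite[Prop.\ 2.2]{Bi}). The
word-length over $\Gamma_{\lep} \cup \tau$ is denoted by $|.|_{\lep}$. We use the
same letter for a word and for the map that it represents.

Let ${\sf Fix}(0)$ be the pointwise stabilizer of $0 \, \Can$ in $G_{2,1}$. For
$g \in G_{2,1}$, let $(g)_0$ map $0 \, \xi$ to $0 \, g(\xi)$ and fix $1 \, \Can$
pointwise. Let $D(g)$ be the distance from ${\sf Fix}(0)$ to
$(g)_0 \, {\sf Fix}(0)$ in the Schreier graph of $G_{2,1}/{\sf Fix}(0)$ over
$\Gamma_G \cup \tau$. Thus $D(g)$ is the least length of a word $W$ over
$\Gamma_G \cup \tau$ such that $W(0 \, \xi) = 0 \, g(\xi)$ for all $\xi$. It
follows that
\begin{equation} \label{rules}
 D(gg') \leq D(g) + D(g'), \qquad D(g^{-1}) = D(g), \qquad D(\tau_{i,j}) \leq 1 .
\end{equation}

\begin{defn} \
$\Delta(n) \ = \ \max\{ D(g) : \ g \in \lpG, \ |g|_{\lep} \leq n \}$.
\end{defn}

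\begin{thm} {\rm (Birget \cite[Theorem 5.10, Lemmas 5.11 and 5.12]{Bi}).}
\label{birget} \
There is a constant $c$ such that
 \ $\Delta(n) \leq c \, n^4 + c \, \alpha(cn)^4$ \ and
 \ $\alpha(n) \leq c \, \Delta(cn)^2$.
\end{thm}
The simulation of circuits in Thompson groups goes back to \cite{BiCoNP, BiFact}.
It was taken up again in \cite{BiBrin}, and the relation between circuits and
Thompson monoids was developed further in \cite{Bi24}. We know of no earlier
improvement of Theorem \ref{birget}. Our proofs do not use that theorem.

\subsection{Oracles}

For $F: \{0,1\}^a \to \{0,1\}^b$, let $F^{\oplus} \in \lpG$ be the involution
\[ F^{\oplus}: \ y \, x \ \longmapsto \ (y \oplus F(x)) \ x
 \qquad (|y| = b, \ |x| = a). \]
The {\em width} of a gate is its number of input wires, so $F^{\oplus}$ has width
$a+b$. An {\em oracle} $\Omega$ is a set of such involutions, finitely many of
each width. To work relative to $\Omega$, we allow its elements as gates and add
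them to both generating sets. Each occurrence contributes its width to the size of
a circuit or the length of a word, as is usual for circuits \cite{Wilson}. This
defines $\alpha^{\Omega}$ and $\Delta^{\Omega}$; the empty oracle gives $\alpha$
and $\Delta$.

{\em Sections 2 to 5 hold relative to every $\Omega$, with constants that do not
depend on $\Omega$.} In those Sections we omit the superscript.

\subsection{Reversible computing, simulation, and hashing}

The bound $\Delta \lesssim \alpha$ is the easier half of our theorem. Like the
bound in \cite{Bi} it uses Bennett's method of computing, copying, and uncomputing
\cite{Bennett}. We need the involutions {\sf not},
{\sf c-not}$: (x,y) \mapsto (x, \, y \oplus x)$, and
{\sf cc-not}$: (x,y,z) \mapsto (x, \, y, \, z \oplus xy)$.

The exponent $3/2$ has a precedent in the work of Pippenger and Fischer \cite{PF},
where it is the exact cost of simulating two-dimensional tapes on-line by linear
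tapes. From that subject we take the idea of fetching, for a block of steps, all
the cells that the block might visit. Periodic rebuilding of a memory by sorting
networks is familiar from \cite{GO}. To remove the logarithms we use a cascade of
hash tables that do not store their keys, as in \cite{MSSZ}; in our situation the
hash functions must in addition commute, locally, with translations. We quote two
results.

\begin{thm} {\rm (Ajtai, Koml\'os, Szemer\'edi \cite{AKS}).} \label{aks} \
There are sorting networks for $q$ items with $O(q \log q)$ comparators.
\end{thm}

\begin{thm} {\rm (McDiarmid \cite{McD}).} \label{mcd} \
Let $Y$ be a function of finitely many independent random variables, and suppose
that changing the $i$th variable changes $Y$ by at most $c_i$. Then for
$\lambda>0$,
 \ $\Pr[Y \geq {\rm E}\,Y + \lambda] \leq \exp(-2\lambda^2/\sum_i c_i^2)$.
\end{thm}

In Section 6 we adapt the challenge game by which Alwen, Chen, Pietrzak, Reyzin
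and Tessaro \cite{scrypt} proved that {\sf scrypt} is memory-hard. Non-uniformity
is handled by running one circuit on many inputs, as in \cite{Imp, CGLQ}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Words as tape programs}

A generator that changes the length of a prefix displaces the entire rest of the
string. It is more convenient to keep the string in place and to move a head.

\begin{defn} {\bf (tape program).} \
Consider a tape with one bit in each cell, the cells having addresses in
${\mathbb Z}$, and a head position $h$, initially $0$. A {\em tape program} has
input wires, output wires, and a fixed sequence of instructions of four kinds:

\smallskip

\noindent $\bullet$ \ a {\em gate}, applied to existing wires;

\noindent $\bullet$ \ ${\sf read}(j)$, which puts the content of cell $h+j$ on a
new wire;

\noindent $\bullet$ \ ${\sf write}(j)$, which stores the value of a given wire in
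cell $h+j$;

\noindent $\bullet$ \ ${\sf move}$, which adds $-1$, $0$ or $1$ to $h$, according
to the values of two given wires.

\smallskip

\noindent Here the $j$ are arbitrary integer constants. The {\em size} is the number
of inputs, outputs and instructions, oracle gates being counted by their width.
The program {\em computes} $f$ if on every input $x$, and for every initial content
of the tape, the output is $f(x)$.
\end{defn}
We say that the tape {\em holds} $\xi \in \Can$ if cell $h+i$ contains $\xi_i$ for
all $i \geq 1$.

\begin{lem} \label{word_prog} \
For every word $W$ of length $n$ over $\Gamma_G \cup \Gamma_{\lep} \cup \tau$
there is a sequence of instructions, of size $O(n)$, that turns any tape holding
$\xi$ into a tape holding $W(\xi)$. Moreover:

\smallskip

\noindent {\rm (1)} \ If all letters of $W$ are in $\lepM$, the motion of the head
does not depend on $\xi$.

\noindent {\rm (2)} \ If $W$ agrees on $0 \, \Can$ with an element of $\lpG$, then
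for $\xi \in 0 \, \Can$ the head ends at $0$.
\end{lem}
\Proof A transposition takes two reads and two writes. An oracle gate of width $k$
takes $k$ reads, the gate itself, and $k$ writes. There is a constant $r$ such that
every $\gamma \in \Gamma_G \cup \Gamma_{\lep}$ is given by rules
$u \, \xi \mapsto \gamma(u) \, \xi$ with $|u| = r$ and $|\gamma(u)| \leq 2r$. For
such a letter we read $u$, write $0^{2r - |\gamma(u)|} \, \gamma(u)$ into the cells
$h-r+1, \ldots, h+r$, and add $r - |\gamma(u)|$ to $h$ by $r$ moves. If
$\gamma \in \lepM$ then $|\gamma(u)|$ does not depend on $u$, which gives (1).

For (2), note that the bits of $\xi$ beyond some point are never accessed, so they
can be varied without affecting the execution. In $W(\xi)$ these bits are displaced
by the final value of $h$. An element of $\lpG$ does not displace them. \eop

\begin{pro} \label{D_prog} \
Every permutation $f$ of $\{0,1\}^m$ is computed by a tape program of size
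$O(D(f) + m)$.
\end{pro}
\Proof Write $0 \, x$ into the cells $1, \ldots, m+1$. The tape now holds
$0 \, x \, \xi$ for some unknown $\xi$. Apply Lemma \ref{word_prog} to a word that
realizes $D(f)$. The tape then holds $0 \, f(x) \, \xi$, and we read off $f(x)$.
\eop

The element $\tau_{1,j}$ has word-length 1, but a circuit for it has at least $2j$
ports. So the bound on circuit size by word-length in \cite[Prop.\ 2.4]{Bi} has to
be understood up to a renumbering of positions. We use the following form.

\begin{lem} \label{support} \
There is a constant $c_0 \geq 1$ with the following property. If $g \in \lpG$ and
$|g|_{\lep} \leq n$, where $n \geq 1$, then $g = \pi f \pi^{-1}$, where $f$ is a
permutation of $\{0,1\}^m$ with $m \leq C(f) \leq c_0 n$, and $\pi$ is a product of
at most $m$ transpositions.
\end{lem}
\Proof Apply Lemma \ref{word_prog} to a shortest word for $g$. By (1), each read
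and each write has a fixed address, and by (2) the head ends at $0$. Let $J$ consist
of $1$ and the positive addresses that are accessed, and let $m = |J| = O(n)$.
Then $g$ leaves the positions outside $J$ unchanged, and applies some function $f$
to the positions in $J$. Since $g$ is bijective, so is $f$. Replacing reads and
writes by wires, with the cells of address $\leq 0$ initially set to $0$, gives a
circuit of size $O(n)$ for $f$. Finally, let $\pi$ carry the positions
$1, \ldots, m$ to $J$ in order. \eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reversible representations of linear length}

A bijective gate of width $k$ can be applied to any $k$ positions, by conjugating it
with at most $k$ transpositions. Work space is provided by the element
\[ \sigma: \quad 0 \, \xi \mapsto 00 \, \xi, \quad 10 \, \xi \mapsto 01 \, \xi,
 \quad 11 \, \xi \mapsto 1 \, \xi \]
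of $G_{2,1}$. Indeed, conjugation by $\sigma^r$ shows:
\begin{equation} \label{zeros}
 \mbox{if \ $W(0^{r+1} \xi) = 0^{r+1} g(\xi)$ \ for all $\xi$, \ then \ }
 D(g) \leq |W| + O(r).
\end{equation}

\begin{thm} {\bf (Representation of permutations).} \label{linear} \
For every permutation $f$ of $\{0,1\}^m$:

\smallskip

\noindent {\rm (1)} \ $D(f^{\oplus}) = O(C(f))$ \ and \ $|f|_{\lep} = O(C(f))$;

\noindent {\rm (2)} \ $D(f) \leq D(f^{\oplus}) + D((f^{-1})^{\oplus}) + O(m)$.

\smallskip

\noindent In particular, $D(f) = O(C(f) + C(f^{-1}))$.
\end{thm}
\Proof (1) Take a smallest circuit for $f$, and let $r = O(C(f))$ be its number of
wires. In the string $0^{r+1} y \, x$ we assign one of the zeros to each wire. Let
$U$ copy $x$ to the positions of the input wires, and then evaluate the gates in
topological order, adding the value of each wire to its own position. An ordinary
gate requires $O(1)$ applications of {\sf not}, {\sf c-not}, {\sf cc-not}. For an
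oracle gate we copy its inputs to the positions of its outputs, and apply the gate
there. Let $V$ add the output wires to $y$. Then $W = U^{-1} V U$ has length
$O(C(f))$ and maps $0^{r+1} y \, x$ to $0^{r+1} (y \oplus f(x)) \, x$. Now use
(\ref{zeros}).

The word $W$ is made of involutions in $\lpG$, and it also has length $O(C(f))$ in
$\lepM$. Prefixing a $0$ and deleting the first bit are two fixed elements of
$\lepM$. So the sequence
\[ x \ \mapsto \ 0^{r+1} \, 0^m \, x \ \mapsto \ 0^{r+1} f(x) \, x \ \mapsto \
 0^{r+1} x \, f(x) \ \mapsto \ f(x) \]
shows that $|f|_{\lep} = O(C(f))$.

(2) Apply $f^{\oplus}$, then $m$ transpositions, then $(f^{-1})^{\oplus}$:
\[ 0 \, 0^m x \ \mapsto \ 0 \, f(x) \, x \ \mapsto \ 0 \, x \, f(x) \ \mapsto \
 0 \, 0^m f(x). \]
Again we conclude by (\ref{zeros}). \eop

Words can also do something that circuits cannot: they can select one of $K$
columns of a $K \times K$ table in $O(K)$ steps. For $X \in \{0,1\}^{K^2}$ and
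$1 \leq a \leq K$, define the padded column
\[ X\langle a \rangle \ = \ 0^{K-a} \ X_{K+1-a} \, X_{2K+1-a} \ldots X_{K^2+1-a}
 \ 0^a \ \in \ \{0,1\}^{2K}. \]
Each bit of $X$ occurs in exactly one column. Let $e_a \in \{0,1\}^{2K}$ have a
single $1$, in position $a$.

\begin{pro} {\bf (Table look-up).} \label{lookup} \
For every $K \geq 1$ there is $\Lambda_K \in \lpG$ with $D(\Lambda_K) = O(K)$ such
that, for all $X \in \{0,1\}^{K^2}$, $u \in \{0,1\}^{2K}$ and $1 \leq a \leq K$,
\[ \Lambda_K: \ e_a \ X \ u \ \longmapsto \ e_a \ X \ (u \oplus X\langle a \rangle). \]
\end{pro}
\Proof Let $Y = v \, X \, u \, \xi$, with $v \in \{0,1\}^{2K}$ arbitrary. We work
with strings $\beta \, 0^{k+1} \, Y$, where $\beta$ is a bit; here $Y_i$ is in
position $i+k+2$. Let $\rho \in G_{2,1}$ fix $0 \, \Can$ pointwise and map
$1 \, \xi$ to $1 \, \sigma(\xi)$. On our strings, $\rho$ increases $k$ by $\beta$.

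The word $U$ begins by applying $\sigma$ and {\sf not} to $0 \, Y$, which gives
$\beta = 1$, $k=0$. Then, for $t = 1, \ldots, K$, it applies $\rho$ and adds the bit
in position $2t+2$ to $\beta$. That bit is $Y_{2t-k}$, and it belongs to $v$ because
$1 \leq k \leq t$. Hence
\[ U(0 \, Y) \ = \ \beta(v) \ 0^{k(v)+1} \ Y, \]
where $\beta(v)$ and $k(v) \in \{1, \ldots, K\}$ depend only on $v$. If $v = e_a$,
the steps $t \leq a$ inspect $v_t$, so $\beta$ becomes $0$ at step $a$. The later
steps inspect $v_{2t-a} = 0$. Thus $k(e_a) = a$.

Let $V$ add position $2K+iK+3$ to position $K^2+3K+i+2$, for $i = 1, \ldots, K$.
In $\beta \, 0^{k+1} Y$ these positions contain $X_{iK+1-k}$ and $u_{K-k+i}$, so $V$
replaces $u$ by $u \oplus X\langle k \rangle$. Therefore $U^{-1} V U$, which has
length $O(K)$, maps $0 \, v \, X \, u \, \xi$ to
$0 \, v \, X \, (u \oplus X\langle k(v) \rangle) \, \xi$. This formula defines
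$\Lambda_K$. \eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tape programs vs.\ circuits}

\begin{thm} {\bf (Simulation of tape programs).} \label{simul} \
If a function $f$ with $m$ input bits is computed by a tape program of size $N$,
then

\smallskip

\noindent {\rm (1)} \ \ $C(f) \ = \ O(N^{3/2} \log^2 N)$;

\noindent {\rm (2)} \ \ $C(f) \ = \ O(N^{3/2} + m^3 \log^{24} m)$.
\end{thm}

We first normalize the program. After each read we insert a write that puts the
same bit back into the same cell. Then each cell is read at most once before it has
been written. Suppose that all reads of cells not yet written are answered
arbitrarily. The result is still a true execution for some initial tape, so the
output is $f(x)$. Hence a simulation has only one obligation:

\smallskip

$(*)$ \ {\it A read of a cell that has been written returns the last bit written
there.}

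\smallskip

By padding, and by increasing $N$ by a constant factor, we may assume that $N$ is a
large power of 2, that there are exactly $N$ instructions, and that the size is
$O(N)$. Next, list the distinct constants $j$ in increasing order, shrink every gap
larger than $2N+1$ to $2N+1$, and translate the least constant to $0$. Since
$|h| \leq N$, this does not affect which accesses go to the same cell. So addresses
have $O(\log N)$ bits.

Our circuit contains the gates of the program. It also computes $h$ in binary after
every instruction, and the address of every read and write. This takes
$O(N \log N)$ gates. It remains to answer the reads, and for this we need three
Lemmas. A {\em record} consists of a key and a value, of $O(\log N)$ bits each, and
a flag by which it can be declared void.

\begin{lem} \label{batch} \
Let $q = O(N)$. There is a circuit of size $O(q \log^2 N)$ which, given a list of
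$q$ records and $q$ query keys, reports for each query whether none, one, or several
non-void records have that key, and gives the value of the last such record.
\end{lem}
\Proof Put the queries after the records, and number all the items. Sort by key,
breaking ties by number. Make one pass through the sorted list, carrying along the
current key, its last non-void value, and its count (capped at 2). This answers the
queries. Then sort by number. By Theorem \ref{aks} we need $O(q \log q)$
comparators, each of size $O(\log N)$. \eop

\begin{lem} {\bf (Dictionary).} \label{dict} \
Let $\sqrt{s} \leq \ell \leq s \leq N$. Consider $\ell$ consecutive instructions,
and a list of $s$ records (address, bit) that is available before the first of them.
Let each write append its address and bit to the list. With
$O(\ell \sqrt{s} \, \log^2 N)$ gates we can give each read the last non-void entry
for its address in the current list, or report that there is none.
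\end{lem}
\Proof Cut the instructions into $O(\ell/\sqrt{s})$ blocks of length at most
$b = \lceil \sqrt{s} \, \rceil$. Let $h_0$ be the head position at the start of a
block. At that time we look up the addresses $h_0 + e + j$, for all $|e| \leq b$ and
all ${\sf read}(j)$ in the block. There are $O(s)$ records and queries, so this costs
$O(s \log^2 N)$ by Lemma \ref{batch}. When a read is reached, we select the answer
with $e = h - h_0$, and correct it by comparing the address with those of the earlier
writes of the block. This costs $O(b \log N)$ per read. \eop

\begin{lem} {\bf (Rotating table).} \label{rotate} \
Consider $\ell$ consecutive instructions, and let $e$ denote the displacement of the
head since their beginning. Let a table $Z: {\mathbb Z}/p \to \{0,1,*\}$ be available
at the beginning, and let a constant $z$ be attached to each read. With
$O(\ell \sqrt{p})$ gates we can give each read the current value of $Z(z+e)$.
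\end{lem}
\Proof Use blocks of $b = \lceil \sqrt{p} \, \rceil$ instructions. We maintain a
rotated copy $Z'(i) = Z(i + e')$, where $|e - e'| \leq b$ at the start of each block.
Then $|e-e'| \leq 2b$ at all times. We represent $e - e'$ by $4b+1$ wires, exactly
one of which carries a 1; a move costs $O(b)$. The value $Z(z+e) = Z'(z + e - e')$ is
one of $4b+1$ fixed entries of $Z'$, and is selected with $O(b)$ gates. After each of
the at most $\ell/b$ complete blocks we restore $|e-e'| \leq b$ by adding $-b$, $0$
or $b$ to $e'$. Each new entry of $Z'$ is chosen among three old ones, so this costs
$O(p)$. \eop

\noindent {\bf Proof of Theorem \ref{simul}.} For (1), apply Lemma \ref{dict} with
$\ell = s = N$ and an initially void list.

For (2) we will show that $C(f) = O(N^{3/2})$ whenever
\begin{equation} \label{msmall}
 m \ \leq \ \sqrt{N} / \log^8 N .
\end{equation}
This suffices, since (\ref{msmall}) can be enforced by adding
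$O(1 + m^2 \log^{16} m)$ dummy instructions.

Let $\ell$ be the least power of 2 that is $\geq \sqrt{N} \log^3 N$, and put
\[ L = \lceil 4 \log\log N \rceil, \qquad N_i = N/2^i, \qquad p_i = 4 N_i,
 \qquad s = N_L . \]
Then $s \leq N/\log^4 N < N_i$ for $i<L$, and $\sqrt{s} \leq \ell \leq s$ since $N$
is large. We cut the program into $N/\ell$ {\em epochs} of $\ell$ instructions. We
will build the circuit one epoch after another, with $O(\ell \sqrt{N})$ gates for
each epoch.

\medskip

\noindent $\bullet$ The tables of an epoch: \\
We measure addresses from the position of the head at the start of the epoch. A
{\em segment} is an interval of addresses $[k\ell, (k+1)\ell)$, $k \in {\mathbb Z}$.
The address of ${\sf read}(j)$ is $j+e$ with $|e| \leq \ell$, so it lies in one of
three segments that depend only on $j$. We call the segments that arise in this way
{\em active}; there are at most $3\ell$ of them.

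Let $S_0$ be the set of addresses in active segments that were written before the
epoch, so $|S_0| \leq N_0$. For $0 \leq i < L$ and each active segment $\Sigma$ we
will choose a constant $o_i(\Sigma) \in {\mathbb Z}/p_i$. Put
\[ \varphi_i(a) \ = \ a + o_i(\Sigma) \bmod p_i \qquad {\rm for} \ a \in \Sigma, \]
\[ S_{i+1} \ = \ \{ a \in S_i : \ \varphi_i(a) = \varphi_i(a') \mbox{ for some }
 a' \in S_i, \ a' \neq a \}. \]
For $a \in S_i - S_{i+1}$, let $Z_i(\varphi_i(a))$ be the content of cell $a$ at the
start of the epoch. All other entries of $Z_i$ are $*$.

\medskip

\noindent {\sf Claim.} The constants $o_i(\Sigma)$ can be chosen so that
$|S_i| \leq N_i$ for all $i \leq L$ and all inputs $x$.

\smallskip

\noindent Proof of the Claim: Suppose that the circuit for the earlier epochs has
been built, and that $o_0, \ldots, o_{i-1}$ have been chosen, where $i < L$. Then
$S_i$ is a function of $x$, and $|S_i| \leq N_i$ by induction. Fix $x$, and choose
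the $o_i(\Sigma)$ independently and uniformly. Two addresses in the same segment do
not collide, because $\ell \leq p_i$. Two addresses in different segments collide
with probability $1/p_i$. Hence ${\rm E}\,|S_{i+1}| \leq N_i^2/p_i = N_i/4$.

Let $k_{\Sigma} = |S_i \cap \Sigma| \leq \ell$. If we remove the addresses of
$\Sigma$ and then put them back, with any value of $o_i(\Sigma)$, the second step
raises the number of colliding addresses by an amount between $0$ and $2k_{\Sigma}$.
So a change of $o_i(\Sigma)$ changes $|S_{i+1}|$ by at most $2k_{\Sigma}$. We have
$\sum_{\Sigma} (2k_{\Sigma})^2 \leq 4 \ell N_i$. By Theorem \ref{mcd} and
(\ref{msmall}),
\[ \Pr\big[ \, |S_{i+1}| > N_i/2 \, \big] \ \leq \
 \exp\Big( - \frac{N_i}{32 \, \ell} \Big) \ \leq \
 \exp\Big( - \frac{\sqrt{N}}{64 \log^7 N} \Big) \ < \ 2^{-m}. \]
Hence some choice of $o_i$ works for all $2^m$ inputs. This proves the Claim.

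\medskip

\noindent $\bullet$ Building the tables: \\
Start with the list of all earlier writes. By Lemma \ref{batch} we can make void
those that were overwritten, and those whose segment is not in the constant list of
active segments. What remains is $S_0$, with the contents of its cells. Given $S_i$,
a bounded number of applications of Lemma \ref{batch} will fetch the constants
$o_i(\Sigma)$, find the collisions of $\varphi_i$, and fill in the $p_i$ entries of
$Z_i$. At the end we sort the non-void records to the front and keep the first $s$
records; by the Claim, they include all of $S_L$. The cost is
$O(L N \log^2 N) = O(\ell \sqrt{N})$.

\medskip

\noindent $\bullet$ Answering a read with address $a$: \\
We consult the dictionary of Lemma \ref{dict}, initialized with $S_L$. If it has no
entry for $a$, we return the first value other than $*$ among
$Z_0(\varphi_0(a)), \ldots, Z_{L-1}(\varphi_{L-1}(a))$, or $0$ if there is none.

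If $a$ has been written during the epoch, or if $a \in S_L$, the dictionary gives the
correct bit. Any other written address $a$ that is read lies in $S_i - S_{i+1}$ for
some $i<L$. Then $Z_k(\varphi_k(a)) = *$ for $k<i$, and $Z_i(\varphi_i(a))$ is the
correct bit. So $(*)$ holds. For an address that was never written we may return
the bit of some other cell, and $(*)$ permits this.

The dictionary costs $O(\ell \sqrt{s} \log^2 N) = O(\ell \sqrt{N})$. To obtain
$Z_i(\varphi_i(a))$ for ${\sf read}(j)$ we use Lemma \ref{rotate} three times, with
$z = j + o_i(\Sigma)$ for the three possible segments $\Sigma$, and we select the
segment that contains $j+e$. Altogether this costs
$O(\ell \log N + \sum_i \ell \sqrt{p_i}) = O(\ell \sqrt{N})$, since the $p_i$
decrease geometrically. \eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Schreier graph distortion vs.\ asymmetry}

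\begin{thm} {\bf (Main theorem).} \label{main} \
There is a constant $c \geq 1$ such that, relative to every oracle and for all
$n \geq 2$:

\smallskip

\noindent {\rm (1)} \ \ $\Delta(n) \ \leq \ c \cdot \alpha(cn)$;

\smallskip

\noindent {\rm (2)} \ \
$\alpha(n) \ \leq \ c \cdot \Delta(cn)^{3/2} \, \log^2 \Delta(cn)$;

\smallskip

\noindent {\rm (3)} \ \
$\alpha(n) \ \leq \ c \cdot \Delta(cn)^{3/2} + c \, n^3 \log^{24} n$.
\end{thm}
\Proof (1) Let $g \in \lpG$ with $|g|_{\lep} \leq n$, and write
$g = \pi f \pi^{-1}$ as in Lemma \ref{support}. By (\ref{rules}) and Theorem
\ref{linear},
\[ D(g) \ \leq \ D(f) + 2 c_0 n \ = \ O\big(n + C(f^{-1})\big) \ = \
 O\big(n + \alpha(c_0 n)\big). \]
The term $n$ is absorbed, since $\alpha(n) \geq n-1$.

\smallskip

(2), (3) We first check that $\Delta$ is at least linear. Let $\nu_k$ negate the
first $k$ bits, so $|\nu_k|_{\lep} = O(k)$. By Lemma \ref{word_prog}(2), the
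instructions for a word that realizes $D(\nu_k)$ must write into each of the cells
$2, \ldots, k+1$. Hence $k = O(D(\nu_k))$, and so $\Delta(c_1 n) \geq n$ for a large
enough constant $c_1$.

Now let $f$ be a permutation of $\{0,1\}^m$ with $C(f) \leq n$; then $m \leq n$. By
Theorem \ref{linear}(1) we may assume that $|f|_{\lep} \leq c_1 n$. Therefore
$D(f^{-1}) = D(f) \leq \Delta(c_1 n)$. By Proposition \ref{D_prog}, $f^{-1}$ is
computed by a tape program of size $O(\Delta(c_1 n))$. The two bounds on $C(f^{-1})$
now follow from Theorem \ref{simul}. \eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Optimality relative to oracles}

\begin{thm} {\bf (Both exponents are attained).} \label{optimal} \
Let $d>1$ be a real number.

\smallskip

\noindent {\rm (1)} \ There are an oracle $\Omega$ and a constant $c$ such that for
infinitely many $n$,
\[ \Delta^{\Omega}(n \log n) \ \leq \ c \, n^d \qquad {\it and} \qquad
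 \alpha^{\Omega}(cn) \ \geq \ \left\{ \begin{array}{ll}
   n^{3d/2}/c & \mbox{if $d>2$,} \\
   n^{3d/2}/(c \log n) & \mbox{if $d \leq 2$.} \end{array} \right. \]
{\rm (2)} \ There are an oracle $\Omega$ and a constant $c$ such that for infinitely
many $n$,
\[ \alpha^{\Omega}(n \log n) \ \leq \ c \, n^d \qquad {\it and} \qquad
 \Delta^{\Omega}(cn) \ \geq \ n^d . \]
\end{thm}
The argument $n \log n$ eventually exceeds every constant multiple of $n$. So in (1)
we do not have $\alpha^{\Omega} \lesssim (\Delta^{\Omega})^{\theta}$ for any
$\theta < 3/2$, and in (2) we do not have
$\Delta^{\Omega} \lesssim (\alpha^{\Omega})^{\theta}$ for any $\theta<1$. For $d>2$,
part (1) matches Theorem \ref{main}(3) up to a constant factor.

\subsection{The oracle}

The oracle is built in stages. At each stage a finite oracle $\Omega_0$ is given. We
choose $n$ sufficiently large, put $K = \lceil n^{d/2} \rceil$, and add finitely many
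gates of width at least $\min\{n,K\}$. The later stages are chosen so that their
gates have width greater than $K^4$. They cannot occur in the circuits and words that
the inequalities for $n$ refer to, so it is enough to treat one stage. We begin with
part (1).

The plan is to add a random permutation, together with a gate that inverts all small
circuits but requires a password. The password is obtained by $K$ successive
look-ups in a $K \times K$ table.

A {\em lock} consists of a table $X \in \{0,1\}^{K^2}$, challenges
$a_1, \ldots, a_K \in \{1, \ldots, K\}$, and tokens
$s_1, \ldots, s_K \in \{0,1\}^K$; we put $s_0 = 0^K$. We choose the following
independently and uniformly at random: a permutation $P$ of $\{0,1\}^n$, a function
$H: \{0,1\}^{K^2} \to \{0,1\}^K$, and a lock $(X^z, a^z_t, s^z_t)$ for each
$z \in \{0,1\}^K$. For $w \in \{0,1\}^{K^2}$, \ $z, s \in \{0,1\}^K$,
 \ $u \in \{0,1\}^{2K}$, and $t$ written in binary, define
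\[ {\sf Tab}(w) \ = \ \big(H(w), \ X^{H(w)}\big), \]
\[ {\sf Ask}(z,t,s,u) \ = \ \left\{ \begin{array}{ll}
 (e_{a^z_t}, \ s^z_t) & \mbox{if $1 \leq t \leq K$, \ $s = s^z_{t-1}$,
      \ $u = X^z\langle a^z_t \rangle$,} \\
 (e_{a^z_t}, \ 0^K) & \mbox{if $1 \leq t \leq K$, \ $s = s^z_{t-1}$,
      \ $u \neq X^z\langle a^z_t \rangle$,} \\
 0^{3K} & \mbox{otherwise.} \end{array} \right. \]

Consider pairs $(B,y)$, where $B$ is a circuit of size $\leq c_0 \, n \log n$ relative
to $\Omega_0 \cup \{P^{\oplus}, {\sf Ask}^{\oplus}\}$, and $y$ has the length of an
output of $B$. Such a pair is described by $O(n \log^2 n)$ bits, so we can encode it
by a string $w \in \{0,1\}^{K^2}$. If $B$ computes a permutation $f$, let
${\sf Ans}(w)$ be $f^{-1}(y)$, padded with zeros to length $K^2$. For all other $w$
let ${\sf Ans}(w)$ be zero. We call a pair $(w,s)$ {\em valid} if $s = s_K^{H(w)}$,
and we define
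\[ {\sf Open}(w,s) \ = \ {\sf Ans}(w) \ \mbox{ if $(w,s)$ is valid, \ and zero
 otherwise.} \]
The stage adds the gates $P^{\oplus}$, ${\sf Ask}^{\oplus}$, ${\sf Tab}^{\oplus}$,
${\sf Open}^{\oplus}$. The width of an {\sf Ask} gate is between $K$ and $O(K)$, and
the widths of {\sf Tab} and {\sf Open} gates are between $K^2$ and $O(K^2)$.

\begin{lem} \label{upper} \
For every outcome of the random choices, $\Delta^{\Omega}(n \log n) = O(K^2)$.
\end{lem}
\Proof By Lemma \ref{support}, (\ref{rules}), and Theorem \ref{linear}, it suffices
to show that $D((f^{-1})^{\oplus}) = O(K^2)$ for every permutation $f$ that has a
circuit $B$ of size $\leq c_0 \, n \log n$. This size is less than $K^2$, so $B$ has
no {\sf Tab} or {\sf Open} gate.

We start from $0^{r+1} y' y$ with $r = O(K^2)$. The zeros that follow the first one
serve as the fields $v, X, u$ of Proposition \ref{lookup}, and then as work space.
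The word $U$ writes down the code $w$ of $(B,y)$, and applies {\sf Tab} to obtain
$z = H(w)$ and to put $X^z$ into the field $X$. Then it does the following for
$t = 1, \ldots, K$.

\smallskip

\noindent $\bullet$ \ It obtains $e_{a^z_t}$ from ${\sf Ask}(z,t,s^z_{t-1},0^{2K})$,
and copies it to $v$.

\noindent $\bullet$ \ It applies the word for $\Lambda_K$, which puts
$X^z\langle a^z_t \rangle$ into $u$.

\noindent $\bullet$ \ It obtains $s^z_t$ from ${\sf Ask}(z,t,s^z_{t-1},u)$.

\noindent $\bullet$ \ It exchanges the contents of $v$ and $u$ with unused zeros.

\smallskip

\noindent Each round takes $O(K)$ letters and $O(K)$ zeros. Finally $U$ obtains
$f^{-1}(y)$ from ${\sf Open}(w, s^z_K)$. Let $V$ add $f^{-1}(y)$ to $y'$, and apply
(\ref{zeros}) to $U^{-1}VU$. \eop

\subsection{Lower bounds for circuits}

In this Subsection a circuit may also contain {\em fixed gates}. These are arbitrary
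functions that do not depend on the random choices under consideration, and they are
counted by their width. The gates of each circuit are listed in a fixed topological
order. A run of a circuit {\em opens} lock $z$ if some {\sf Open} gate receives a
valid pair $(w,s)$ with $H(w) = z$.

\begin{lem} {\bf (One lock).} \label{onelock} \
Fix $P$, $H$, and all locks except lock $z$, and use a fixed function in place of
{\sf Ans}. Then a circuit of size $\leq K^3/1000$, run on a fixed input, opens lock
$z$ with probability at most $2^{-K/2}$.
\end{lem}
\Proof We drop the superscript $z$. For $1 \leq t \leq K$, a {\em call for round $t$}
is an {\sf Ask} gate with an argument of the form $(z,t,s,u)$. A call for round $K+1$
is an {\sf Open} gate with an argument $(w,s)$ such that $H(w) = z$.

We modify the run as follows. Round $0$ is {\em won} at the outset. Calls for round
$t$ are answered by zero until round $t-1$ has been won, and correctly afterwards.
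Round $t \leq K$ is won by the first of these later calls that has $s = s_{t-1}$ and
$u = X\langle a_t \rangle$.

A {\em guess} is a call for a round $t \geq 2$ that presents $s_{t-1}$ before round
$t-1$ has been won. Until round $t-1$ is won, the modified run does not depend on
$s_{t-1}$. So each gate makes a guess with probability at most $2^{-K}$. If there is
no guess, the modified run is the true run; if in addition the lock is opened, then
all $K$ rounds are won. We now bound the probability that the modified run wins all
rounds.

The total width of the gates is at most $K^3/500$. Cut the list of gates greedily
into {\em phases} of total width $\leq K^2/32$, where any gate wider than that is a
phase by itself. Two consecutive phases have total width greater than $K^2/32$, so
there are at most $64K/500 + 1 \leq K/2$ phases. A phase with more than one gate has
no {\sf Tab} or {\sf Open} gate, and at most $K/32$ {\sf Ask} gates. Call round
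$t \geq 2$ {\em fast} if it is won in the same phase as round $t-1$. If all rounds are
won, at least $K/2$ of them are fast.

Fix $t$, all tokens, and $a_1, \ldots, a_{t-1}$. Let $i$ be a gate that is not the
last one of its phase. Let $b$ assign values to the wires that enter, from outside,
the part of the phase after gate $i$. There are at most $K^3 \, 2^{K^2/32}$ pairs
$(i,b)$. For $1 \leq a \leq K$, evaluate that part of the phase from $b$ in all the
following ways:

\smallskip

\noindent $\bullet$ \ a call for a round $t' < t$ with token $s_{t'-1}$ is answered
by either $(e_{a_{t'}}, 0^K)$ or $(e_{a_{t'}}, s_{t'})$;

\noindent $\bullet$ \ a call for round $t$ with token $s_{t-1}$ is answered by
$(e_a, 0^K)$;

\noindent $\bullet$ \ every other call is answered by zero.

\smallskip

\noindent Let ${\cal U}(i,b,a)$ be the set of all strings $u$ presented to {\sf Ask}
gates in these evaluations. The evaluations form a binary tree of depth at most
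$K/32$, so $|{\cal U}(i,b,a)| \leq 2^{K/32}$. These sets do not depend on $X$. If
round $t$ is fast, if round $t-1$ is won at gate $i$, and if $b$ gives the actual
values of the wires, then $X\langle a_t \rangle \in {\cal U}(i,b,a_t)$.

Call $t$ {\em exceptional} if for some $(i,b)$ there are at least $K/16$ values $a$
with $X\langle a \rangle \in {\cal U}(i,b,a)$. The columns of $X$ are independent and
have $K$ random bits each. So $t$ is exceptional with probability at most
\[ K^3 \, 2^{K^2/32} \cdot 2^K \cdot \big( 2^{-31K/32} \big)^{K/16}
 \ \leq \ 2^{-K^2/64}. \]

Let $E_t$ be the event that round $t$ is fast and $t$ is not exceptional. It is
determined by $X$, the tokens, and $a_1, \ldots, a_t$. Now condition on $X$, the
tokens, and $a_1, \ldots, a_{t-1}$. This determines whether $t$ is exceptional,
whether round $t-1$ is won, and the actual pair $(i,b)$, while $a_t$ is still uniform.
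So $E_t$ has conditional probability at most $1/16$. Therefore the probability that
at least $K/2$ of the events $E_t$ occur is at most $2^K \, 16^{-K/2} = 2^{-K}$.

Altogether, the lock is opened with probability at most
$K^3 \, 2^{-K} + K \, 2^{-K^2/64} + 2^{-K} \leq 2^{-K/2}$. \eop

A union bound over all circuits requires much smaller probabilities. The next Lemma
is a form of the theorem that random permutations are one-way against circuits
\cite{Yao, GT}. We include the proof, since the Lemma after it follows the same
pattern.

\begin{lem} \label{perm} \
Let $B$ consist of fixed gates and at most $2^{n/4}$ gates $P^{\oplus}$, and let
$R \leq 2^{n/2}$ be a positive integer. The probability that $B$ agrees with $P^{-1}$
on at least half of $\{0,1\}^n$ is at most $2^{-R}$.
\end{lem}
\Proof Add one evaluation of $P$ at the output of $B$, and run $B$ on inputs
$y_1, \ldots, y_R$ in turn. Call run $j$ {\em new} if $P$ returns the value $y_j$ in
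this run and in no earlier run. All the runs together see at most $2^{3n/4+1}$ values
of $P$.

If the $y_j$ are fixed and $P$ is random, each value of $P$ at a fresh point is uniform
on a set of at least $2^{n-1}$ strings. So, given the earlier runs, run $j$ is new with
probability at most $1/8$, and all runs are new with probability at most $8^{-R}$.

If $P$ is fixed so that $B$ agrees with $P^{-1}$ on half of the inputs, and the $y_j$
are independent and uniform, then all runs are new with probability at least
$(1/2 - 2^{1-n/4})^R \geq 4^{-R}$. Hence such $P$ have probability at most
$8^{-R}/4^{-R}$. \eop

A circuit may have some passwords built into it. We show next that it can make
frequent use of only a few. The {\em leading gates} of a circuit are all of its
{\sf Open} gates if $d>2$, and only its first {\sf Open} gate if $d \leq 2$.

\begin{lem} \label{few} \
Let $B$ be a circuit of size $\leq K^3/1000$ with $n$ inputs, and let
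$R \leq 2^{K/2}$ be a positive integer. With probability at least $1 - 2^{-R}$ there
is a set ${\cal W}$ of at most $RK$ strings with the following property. For all but
a fraction $1/(2K)$ of the inputs, no leading gate receives a valid pair $(w,s)$ with
$w \notin {\cal W}$.
\end{lem}
\Proof We may assume that $B$ has an {\sf Open} gate. Fix $P$. If $d>2$ then
$c_0 \, n \log n < K$, so the circuits in the definition of {\sf Ans} have no
{\sf Ask} gate, and {\sf Ans} is now a fixed function. If $d \leq 2$ we delete all
gates after the leading gate and replace {\sf Ans} by zero; this does not affect the
argument of the leading gate. So in both cases Lemma \ref{onelock} is applicable.

A run {\em mentions} $w$ if it presents $w$ to a {\sf Tab} or {\sf Open} gate. It
{\em touches} lock $z$ if it presents $z$ to an {\sf Ask} gate, or mentions some $w$
with $H(w) = z$. A run mentions at most $K$ strings and touches at most $K^2$ locks.
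Run $B$ on $y_1, \ldots, y_R$ in turn. Call run $j$ {\em new} if a leading gate
receives a valid pair $(w,s)$ such that $w$ was not mentioned in an earlier run.

Let the $y_j$ be fixed. Condition on the values of $H$ at the strings mentioned before
run $j$, and on the entire contents of the locks touched before run $j$; we call these
locks {\em old}. This determines the earlier runs. The remaining values of $H$ and the
remaining locks are independent and uniform. Run $j$ can be new in two ways.

First, it may mention for the first time a string $w$ such that lock $H(w)$ is old.
This has probability at most $K \cdot RK^2 \cdot 2^{-K} \leq K^3 \, 2^{-K/2}$.

Second, it may open a lock $z$ that is not old. Whether run $j$ touches $z$ is
determined by $H$ and the other locks. So by Lemma \ref{onelock} the probability of
opening $z$ is at most $2^{-K/2}$ times the probability of touching $z$. The sum over
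$z$ is at most $K^2 \, 2^{-K/2}$.

These two bounds add up to less than $1/(4K)$, so all runs are new with probability
at most $(4K)^{-R}$. On the other hand, fix an outcome for which no set ${\cal W}$ has
the stated property, and choose the $y_j$ independently and uniformly. Taking for
${\cal W}$ the strings mentioned so far, we see that all runs are new with probability
at least $(2K)^{-R}$. Hence such outcomes have probability at most $2^{-R}$. \eop

\noindent {\bf Proof of Theorem \ref{optimal}.} (1) \ Put
\[ \begin{array}{lll}
 S = K^3/1000, & q = 1 & \mbox{if $d>2$}; \\
 S = K^3/(1000 \log K), \quad & q = \lfloor S/K^2 \rfloor \quad & \mbox{if $d \leq 2$}.
 \end{array} \]
The permutation $P$ has a circuit of size $O(n)$. In view of Lemma \ref{upper}, it
remains to find an outcome for which $P^{-1}$ has no circuit of size $\leq S$.

Take a circuit of size $\leq S$ relative to the oracle of this stage, with $n$ inputs
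and $n$ outputs. Replace some of its {\sf Open} gates by fixed gates $F^{\oplus}$,
where each $F$ has the input and output lengths of {\sf Open} and is non-zero on at
most $A$ arguments. We call the result an {\em $A$-patched} circuit. The original
circuit is described by $O(K^3 \log K)$ bits, and each of the at most $K$ functions
$F$ by $O(AK^2)$ bits. So for $A \geq 1$ there are at most $2^{AK^4}$ $A$-patched
circuits.

For $0 \leq j \leq q$ let $A_j = K^{6j}$ and $R_j = 2 A_j K^4$. Then
$R_j K \leq K^{6(j+1)}$. Moreover $R_j \leq \min\{2^{K/2}, 2^{n/2}\}$. Indeed, for
$d>2$ the numbers $R_j$ are polynomial in $n$; for $d \leq 2$ we have $K \leq n$ and
$R_j \leq 2K^4 \, 2^{6K/1000}$. We apply Lemma \ref{few} with $R = R_j$ to all
$A_j$-patched circuits. We apply Lemma \ref{perm} with $R = R_j$ to those that have no
{\sf Open} gate left; this is legitimate because {\sf Tab} and {\sf Ask} are
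independent of $P$. The bad events have total probability at most
\[ \sum_{j=0}^q 2 \cdot 2^{A_j K^4 - R_j} \ \leq \ 2(K+1) \, 2^{-K^4} \ < \ 1 . \]
Fix an outcome that avoids all of them.

Suppose that a circuit $B_0$ of size $\leq S$ computes $P^{-1}$; it is $A_0$-patched.
Given an $A_j$-patched circuit $B_j$ with $j<q$, take the set ${\cal W}$ of Lemma
\ref{few}. Let $F(w,s) = {\sf Open}(w,s)$ for $w \in {\cal W}$, and let $F$ be zero
elsewhere. Each $w$ belongs to only one valid pair, so $F$ is non-zero on at most
$R_j K \leq A_{j+1}$ arguments. Replacing the leading gates of $B_j$ by $F^{\oplus}$
gives an $A_{j+1}$-patched circuit $B_{j+1}$. It differs from $B_j$ on at most a
fraction $1/(2K)$ of the inputs.

The circuit $B_q$ has no {\sf Open} gate left. Since $q \leq K$, it agrees with
$P^{-1}$ on at least half of the inputs. This is one of the events that we excluded.

\smallskip

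(2) \ Now the stage adds only $P^{\oplus}$ and ${\sf Ans}^{\oplus}$, where {\sf Ans}
refers to circuits relative to $\Omega_0 \cup \{P^{\oplus}\}$. A single {\sf Ans} gate
inverts any permutation of complexity $\leq n \log n$, so
$\alpha^{\Omega}(n \log n) = O(K^2)$.

There are $2^{O(K^4 \log K)}$ circuits of size $\leq K^4$ relative to
$\Omega_0 \cup \{P^{\oplus}\}$. By Lemma \ref{perm} with $R = K^5$ we can choose $P$ so
that none of them computes $P^{-1}$. If $D(P^{-1}) < K^2$, a word that realizes this
distance does not contain ${\sf Ans}^{\oplus}$. Proposition \ref{D_prog} and Theorem
\ref{simul} then give a circuit for $P^{-1}$ of size $O(K^3 \log^2 K)$ relative to
$\Omega_0 \cup \{P^{\oplus}\}$, which is impossible. Hence $D(P) \geq K^2$, whereas
$|P|_{\lep} = O(n)$. \eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further distortions}

In this Section there is no oracle.

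\subsection{The distortion of $\lepM$ in $M_{2,1}$}

Let $|.|_M$ be the word-length in $M_{2,1}$ over a finite generating set together
with $\tau$. Theorem 2.9 of \cite{Bi} gives the upper bound
$|g|_{\lep} = O(|g|_M^2)$, and it is followed by the question whether there is a
bound that is less than quadratic. The answer is no, even on $\lpG$.

\begin{pro} \label{quadratic} \
We have $|\Lambda_K|_M = O(K)$ and $|\Lambda_K|_{\lep} \geq K^2/c_0$. Hence the
distortion of $\lepM$ in $M_{2,1}$ is at least quadratic.
\end{pro}
\Proof In $M_{2,1}$ we prefix a $0$, apply the word of Proposition \ref{lookup}, and
delete the $0$. This gives the first bound. By Lemma \ref{support}, at most
$c_0 \, |\Lambda_K|_{\lep}$ input positions of $\Lambda_K$ have an influence on any
other position. But each of the $K^2$ bits of $X$ influences a bit of $u$. \eop

Since also $D(\Lambda_K) = O(K)$, there is no bound $|g|_{\lep} = o(D(g)^2)$ for
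individual elements. The exponent $3/2$ in Theorem \ref{main} depends on the fact
that a permutation with a small circuit has few input bits.

\subsection{A distortion that is linearly equivalent to $\alpha$}

The gap between $\alpha$ and $\Delta$ disappears if we take a Schreier graph of $\lpG$
itself. This group is generated by $\{${\sf not}, {\sf c-not}, {\sf cc-not}$\} \cup \tau$
(see \cite{BiFact}). Let ${\sf Fix}'$ be the pointwise stabilizer in $\lpG$ of the set
of strings that have $0$ in all odd positions. For $g \in \lpG$, let $\tilde{g}$ act as
$g$ on the even positions and trivially on the odd positions. Let $D'(g)$ be the
distance from ${\sf Fix}'$ to $\tilde{g} \, {\sf Fix}'$ in the Schreier graph of
$\lpG/{\sf Fix}'$, and define $\Delta'$ from $D'$ in the way $\Delta$ was defined from
$D$. The following is essentially Bennett's theorem in geometric form.

\begin{pro} \
$\Delta' \lesssim \alpha \lesssim \Delta'$.
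\end{pro}
\Proof The rules (\ref{rules}) hold for $D'$. In the proof of Theorem \ref{linear} we
can take all the zeros from odd positions instead of creating them with $\sigma$. This
gives $D'(f) = O(C(f) + C(f^{-1}))$, and $\Delta' \lesssim \alpha$ follows as in
Theorem \ref{main}(1).

Conversely, each generator involves at most three fixed positions. Let $f$ be a
permutation of $\{0,1\}^m$, and take a word that realizes $D'(f^{-1}) = D'(f)$. Setting
all positions other than $2, 4, \ldots, 2m$ to $0$ turns it into a circuit for $f^{-1}$
of size $O(D'(f) + m)$. Also $D'(\nu_k) \geq k/3$, so $\Delta'$ is at least linear.
Together with $|f|_{\lep} = O(C(f))$, this gives $\alpha \lesssim \Delta'$. \eop

\noindent {\bf Question:} Is $\alpha \lesssim \Delta$ for the empty oracle? By Theorem
\ref{optimal}, a proof could not relativize.

\medskip

\noindent {\bf Question:} Does $\alpha \lesssim \Delta^{3/2}$ hold relative to every
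oracle, with no logarithmic factor and no additive term? Theorem \ref{main}(3) gives
this when $\Delta(n) \geq n^2 \log^{16} n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
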